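\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ueq}{U_{\mathrm{eq}}}
\newcommand{\Uth}{U_{\mathrm{th}}}
\newcommand{\Qmin}{Q_{\min}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbf e}

\title{When do deleterious mutations fail to surf?\\
A sharp criterion and convergence to travelling waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

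\begin{document}
\maketitle

\begin{abstract}
The deterministic spatial Muller's ratchet is an infinite reaction--diffusion system for an expanding asexual population that accumulates deleterious mutations. Madeira, Ortgiese and Penington showed that these mutations do not surf if the dynamics is monostable and the initial density of mutants is at most a constant multiple of that of the wild type. We prove that they do not surf for any birth and death rates without a common positive zero, provided the initial density of mutants is bounded by a power $p>s_1$ of the wild-type density, possibly after smoothing. Here $s_1$ is the fitness of a single mutant. Both conditions are sharp. The result covers all compactly supported initial conditions containing some wild type, and proves their conjecture for the strong Allee effect. We also show that the mutational profile converges to the exact mutation--selection equilibrium, and that in the monostable and bistable regimes an invading population converges to a single travelling wave. This proves the formula of Foutel-Rodier and Etheridge for the spreading speed at every level of cooperation, and locates the front up to $o(1)$.
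\end{abstract}

\section{Introduction}

During a range expansion, new territory is settled by the descendants of the few individuals at the edge of the population. A mutation carried by these individuals may therefore spread over a large region without giving any advantage. This is called \emph{gene surfing}~\cite{ELC,HN08}. For neutral mutations in reaction--diffusion models it is well understood~\cite{GGHR}. For deleterious mutations, the benefit of being at the front competes with selection. Hallatschek and Nelson~\cite{HN10} argued that a deleterious mutant can hold the front permanently if it colonises empty space faster than the wild type displaces it from behind.

To study this competition, Foutel-Rodier and Etheridge~\cite{FE} proposed a particle system, the \emph{spatial Muller's ratchet}. In its large population limit, derived in~\cite{LLN}, the density $u_k$ of individuals with $k$ mutations solves
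\begin{equation}\label{eq:FE}
\partial_tu_k=\frac m2\Delta u_k+r(BU+1)\Big((1-\mu)(1-s)^ku_k+\mathbf 1_{\{k\ge1\}}\mu(1-s)^{k-1}u_{k-1}-Uu_k\Big),
\end{equation}
where $U=\sum_ku_k$. The parameters are the migration rate $m$, the growth rate $r$, the mutation probability $\mu$, the cost $s$ of a mutation and the strength $B\ge0$ of cooperation. They predicted that the population spreads at speed
\begin{equation}\label{eq:FEspeed}
c^*=\begin{cases}\sqrt{2mr(1-\mu)}&\text{if }B(1-\mu)\le2,\\[1mm]
\dfrac{B(1-\mu)+2}{2}\sqrt{\dfrac{mr}{B}}&\text{if }B(1-\mu)>2.\end{cases}
\end{equation}

Madeira, Ortgiese and Penington~\cite{MOP} analysed a version of~\eqref{eq:FE} with general polynomial birth and death rates. They assumed monostable dynamics, with a positive birth rate, and that initially $u_k\le\hat\pi_ku_0$ for a summable sequence $\hat\pi$. Under these assumptions they proved three results on the long-term behaviour. First, $u_k/u_0$ is asymptotically bounded above and below, but the two bounds agree only if the birth rate is constant. Second, they found the spreading speed under a Fisher--KPP condition, which gives~\eqref{eq:FEspeed} for $B(1-\mu)\le1$. Third, the descendants of the initial mutants die out, so that there is no surfing. They left~\eqref{eq:FEspeed} open for $B(1-\mu)>1$, and conjectured that surfing is also impossible under a strong Allee effect. Their hypothesis on the initial condition excludes the case most favourable to surfing, in which the mutants start ahead of the wild type.

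In this article we settle these questions. Our main result, Theorem~\ref{thm:tracer}, rules out surfing with no assumption of monostability. It allows the mutants to start any finite distance ahead, so the scenario of~\cite{HN10} does not occur in the deterministic model for compactly supported initial conditions. Proposition~\ref{prop:sharp} shows that its two hypotheses are sharp. Theorem~\ref{thm:profile} identifies the exact limit of $u_k/u_0$. Theorem~\ref{thm:wave} gives convergence to a single travelling wave in the pulled, pushed and bistable cases, and implies~\eqref{eq:FEspeed} for all $B$.

Like~\cite{MOP}, which follows~\cite{Bramson,Penington}, we start from a Feynman--Kac formula. The reduction of a mutation--competition system to a scalar equation along a principal eigenvector appears in work of Girardin~\cite{Girardin}, on the travelling waves and local long-term behaviour of finite irreducible KPP systems with equal diffusivities. The expansions of the scalar front position that we quote are due to Bramson~\cite{Bramson}, Fife and McLeod~\cite{FM}, Rothe~\cite{Rothe}, Giletti~\cite{Giletti}, and An, Henderson and Ryzhik~\cite{AHR}. Other borrowed ideas are credited in Section~\ref{sec:overview}.

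\medskip\noindent\textbf{Structure of the article.}
Section~\ref{sec:model} contains the model and the results, Section~\ref{sec:appl} applies them to two examples, and Section~\ref{sec:overview} outlines the proofs. Section~\ref{sec:linear} develops the linear theory, and the theorems are proved in Section~\ref{sec:asymp}.

\medskip\noindent\textbf{Notation.}
We write $\|\cdot\|$ for the norm of $\ell_1=\ell_1(\N_0)$, $\ell_1^+$ for its non-negative cone and $\ee_k$ for its unit vectors. Inequalities between sequences are coordinatewise. Under $\PP_x$, $W$ is a Brownian motion started at $x$ with variance $m$ per unit time, and $(P_t)_{t\ge0}$ is its semigroup. We put $y^+=\max(y,0)$. The constant $C$ may change from line to line.

\section{Model definition and main results}\label{sec:model}

Let $m>0$. We study functions $u=(u_k)_{k\in\N_0}:[0,\infty)\times\R\to\ell_1^+$ solving
\begin{equation}\label{eq:system}
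\partial_tu=\frac m2\Delta u+q_+(U)Au-q_-(U)u,\qquad U:=\|u\|,\qquad u(0,\cdot)=f,
\end{equation}
where $A$ is the bounded operator on $\ell_1$ given by
\[
(Az)_k=(1-\mu)s_kz_k+\mathbf 1_{\{k\ge1\}}\mu s_{k-1}z_{k-1}.
\]
Here $s_k$ is the fitness of an individual with $k$ mutations, $q_+$ is the birth rate of the wild type, and $q_-$ is the death rate. Assumptions~\ref{ass:fit}--\ref{ass:init} below are in force throughout.

\begin{assumption}[Mutation and fitness]\label{ass:fit}
We have $\mu\in(0,1)$, $1=s_0>s_1\ge s_2\ge\dots$ and $s_k\to0$.
\end{assumption}

\begin{assumption}[Birth and death rates]\label{ass:rates}
The polynomials $q_+$ and $q_-$ are non-negative on $[0,\infty)$, and $0\le\deg q_+<\deg q_-$.
\end{assumption}

\begin{assumption}[Initial condition]\label{ass:init}
The map $f:\R\to\ell_1^+$ is bounded and almost everywhere continuous, $\sup_x\sum_{j\ge k}f_j(x)\to0$ as $k\to\infty$, and $f_0>0$ on a set of positive measure.
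\end{assumption}

By~\cite[Theorem~2.1 and Proposition~6.2]{MOP}, the system~\eqref{eq:system} has a unique non-negative mild solution that is bounded on bounded time intervals and satisfies Duhamel's formula at every point. For $t>0$ it is continuous with values in $\ell_1$, and $U$ and each $u_k$ are of class $C^{1,2}$.

Fix $M\ge\sup_x\|f(x)\|$ with $q_+(M)\le q_-(M)$. Since $\|Au\|\le U$, we have $\partial_tU\le\frac m2\Delta U+U(q_+-q_-)(U)$, and so $U\le M$. In the setting of~\cite{MOP} one can take $M=1$.

Our only further restriction on the mutants is the following.

\begin{assumption}[Control by the wild type]\label{ass:dom}
There are $p\in(s_1,1]$, $t_0>0$ and $K<\infty$ such that
\begin{equation}\label{eq:dom}
P_{t_0}\|f\|\le K\,(P_{t_0}f_0)^p\quad\text{on }\R.
\end{equation}
\end{assumption}

Since $f_0$ is bounded, \eqref{eq:dom} remains true, with another $K$, if $p$ is decreased. By Jensen's inequality it holds whenever $\|f\|\le Kf_0^p$, so the initial conditions of~\cite{MOP} satisfy it with $p=1$. By Lemma~\ref{lem:harnack}, it holds for every $p<1$ in each of the following cases, however the mutants are arranged:
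\begin{enumerate}[(a)]
\item $f$ has compact support;
\item $f$ vanishes on a right half-line and $\liminf_{x\to-\infty}f_0(x)>0$.
\end{enumerate}

\subsection{Asymptotic behaviour}

Define $\alpha\in\ell_1^+$, its normalisation $\bar\alpha$, and the growth rate $g$ of the wild type by
\[
\alpha_k=\prod_{i=1}^k\frac{\mu s_{i-1}}{(1-\mu)(1-s_i)},\qquad\bar\alpha=\frac{\alpha}{\|\alpha\|},\qquad g=(1-\mu)q_+-q_-.
\]
Then $\alpha_0=1$ and $A\alpha=(1-\mu)\alpha$. Let $\Qmin=\min_{[0,M]}q_+$ and
\[
\gamma_p=\min_{v\in[0,M]}\Big((1-\mu)(p-s_1)q_+(v)+(1-p)q_-(v)\Big).
\]
If $q_+$ and $q_-$ have no common zero in $[0,M]$, then $\gamma_p>0$ for every $p\in(s_1,1)$.

\begin{theorem}\label{thm:profile}
Suppose that Assumption~\ref{ass:dom} holds.
\begin{enumerate}[(i)]
\item For every $\gamma<\gamma_p$ there is $C$ such that, for all $t\ge t_0$ and $x\in\R$,
\[
\|u(t,x)-u_0(t,x)\alpha\|\le Ce^{-\gamma t}u_0(t,x)^p.
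\]
\item If $q_+$ and $q_-$ have no common zero in $(0,M]$, then $\sup_x\|u(t,x)-u_0(t,x)\alpha\|\to0$ as $t\to\infty$.
\item If $\Qmin>0$ and $f\le f_0\hat\pi$ for some $\hat\pi\in\ell_1^+$, then for every $\gamma<(1-\mu)(1-s_1)\Qmin$ there is $C$ such that
\[
\sum_{k\ge0}\ \sup_{x\in\R}\Big|\frac{u_k(t,x)}{u_0(t,x)}-\alpha_k\Big|\le Ce^{-\gamma t}\quad\text{for all }t>0.
\]
\end{enumerate}
\end{theorem}

Part~(iii) covers the setting of~\cite[Theorem~2.4]{MOP}. There the ratio is confined asymptotically between $\alpha_k\kappa^{-k}$ and $\alpha_k\kappa^{k}$, where $\kappa=\max_{[0,1]}q_+/\min_{[0,1]}q_+$.

Theorem~\ref{thm:profile} suggests comparing $U$ with solutions of the scalar equation
\begin{equation}\label{eq:scalar}
\partial_tv=\frac m2\Delta v+v\,g(v).
\end{equation}

\begin{definition}\label{def:types}
A polynomial $g$ with $g(+\infty)=-\infty$ is \emph{monostable} if $g(0)>0$ and $g$ has exactly one positive zero $\Ueq$, which is simple. It is \emph{bistable} if $g(0)<0$, $g$ has exactly two positive zeros $\Uth<\Ueq$, both are simple, and $\int_0^{\Ueq}vg(v)\,dv>0$.
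\end{definition}

We use the following classical facts. For (i) and (iii) see~\cite{AW,FM}, and for (ii) see~\cite{KPP,Uchiyama,FM,DGM}.

\begin{proposition}\label{prop:classical}
Let $g$ be monostable or bistable.
\begin{enumerate}[(i)]
\item Equation~\eqref{eq:scalar} has a travelling wave $\Phi(x-c^*t)$ with $c^*>0$, $\Phi'<0$, $\Phi(-\infty)=\Ueq$, $\Phi(0)=\Ueq/2$ and $\Phi(+\infty)=0$. Here $c^*$ is the minimal wave speed in the monostable case and the unique one in the bistable case. Moreover $\Phi'(-\infty)=0$, and $\Phi'/\Phi$ has a negative limit at $+\infty$.
\item Let $H$ solve~\eqref{eq:scalar} with $H(0,x)=\Ueq\mathbf 1_{\{x\le0\}}$. For $t>0$, $H(t,\cdot)$ decreases strictly from $\Ueq$ to $0$. If $X(t)$ is defined by $H(t,X(t))=\Ueq/2$, then as $t\to\infty$,
\[
X(t)/t\to c^*\qquad\text{and}\qquad\sup_x|H(t,x)-\Phi(x-X(t))|\to0.
\]
\item Let $v\ge0$ be a bounded solution of~\eqref{eq:scalar}, not identically zero. In the bistable case suppose also that, for some $\theta>\Uth$, we have $v(0,\cdot)\ge\theta$ on an interval whose length exceeds a constant depending only on $\theta$, $m$ and $g$. Then $\sup_{|x|\le ct}|v(t,x)-\Ueq|\to0$ for every $c\in(0,c^*)$.
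\end{enumerate}
\end{proposition}

In the bistable case a small population can die out. We say that the population \emph{becomes established} if there is $\theta>\Uth$ such that, for every $L$, there are arbitrarily large times $t$ at which $U(t,\cdot)\ge\theta$ on some interval of length $L$. This is clearly necessary for the conclusion of the next theorem. Lemma~\ref{lem:establish} gives a sufficient condition in terms of $f$.

\begin{theorem}\label{thm:wave}
Suppose that Assumption~\ref{ass:dom} holds and that $f$ vanishes on a right half-line. Suppose either that $g$ is monostable, or that $g$ is bistable and the population becomes established. Then there is $x_\infty\in\R$ such that
\[
\lim_{t\to\infty}\ \sup_{x\ge0}\big\|u(t,x)-\Phi\big(x-X(t)-x_\infty\big)\bar\alpha\big\|=0.
\]
In particular, the population spreads at speed $c^*$.
\end{theorem}

No Fisher--KPP condition is needed, and any expansion of $X(t)$ for the scalar equation carries over to the system. The theorem does not treat polynomials $g$ with further positive zeros, for which several stacked fronts may form. Some such $g$ are allowed in the speed result~\cite[Theorem~2.6]{MOP}.

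\subsection{Tracer dynamics and gene surfing}

Following~\cite{HN08,GGHR,MOP}, we label a part $f^*$ of the initial population, where $f^*$ is measurable and $0\le f^*\le f$. The density $u^*$ of its descendants is the mild solution of
\begin{equation}\label{eq:tracer}
\partial_tu^*=\frac m2\Delta u^*+q_+(U)Au^*-q_-(U)u^*,\qquad u^*(0,\cdot)=f^*.
\end{equation}
It exists and is unique by Lemma~\ref{lem:FK}. Our main result is the following.

\begin{theorem}\label{thm:tracer}
Suppose that Assumption~\ref{ass:dom} holds and that $f_0^*\equiv0$. If $q_+$ and $q_-$ have no common zero in $(0,M]$, then
\[
\lim_{t\to\infty}\ \sup_{x\in\R}\|u^*(t,x)\|=0.
\]
Moreover, for every $\gamma<\gamma_p$ there is $C$ such that $\|u^*(t,x)\|\le Ce^{-\gamma t}u_0(t,x)^p$ for all $t\ge t_0$ and $x\in\R$. In particular, the convergence is exponentially fast if also $q_+(0)+q_-(0)>0$.
\end{theorem}

The corresponding result~\cite[Theorem~2.7]{MOP} requires monostability, $q_+>0$ on $[0,1]$ and $f\le f_0\hat\pi$. We now show that Theorem~\ref{thm:tracer} fails if we allow either a common positive zero or an exponent $p\le s_1$.

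\begin{proposition}\label{prop:sharp}
\begin{enumerate}[(i)]
\item Suppose that $q_+(v)=q_-(v)=0$ for some $v>0$. Then $f=\frac v2(\ee_0+\ee_1)$ satisfies Assumption~\ref{ass:dom}, and $f^*=\frac v2\ee_1$ gives $u^*\equiv f^*$.
\end{enumerate}
Now let $q_+\equiv1$, $q_-(v)=v$ and $s_2<s_1$. For $p\in(0,s_1]$ and $\phi:\R\to(0,1]$, take $f=\frac12(\phi\,\ee_0+\phi^p\ee_1)$ and $f^*=\frac12\phi^p\ee_1$, so that $\|f\|\le2f_0^p$.
\begin{enumerate}[(i)]\setcounter{enumi}{1}
\item If $p=s_1$ and $\phi(x)=1/(1+x^+)$, then $\liminf_{t\to\infty}\sup_x\|u^*(t,x)\|>0$.
\item If $p<s_1$ and $\phi(x)=e^{-\lambda x^+}$ with $\lambda>0$ small enough, then there are $c_1>c_0>0$ such that
\[
\inf_{t>0}u_1^*(t,c_1t+1)>0,\qquad\|u^*(t,x)\|\le Ce^{-p\lambda(x-c_1t)},\qquad\|u(t,x)-u^*(t,x)\|\le Ce^{-\lambda(x-c_0t)}.
\]
\end{enumerate}
\end{proposition}

In~(iii), the front moves at speed $c_1$ and asymptotically consists only of descendants of the initial mutants. So deleterious mutations can surf a deterministic Fisher--KPP front if their initial tail is heavy enough.

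\section{Application to different population dynamics}\label{sec:appl}

The system~\eqref{eq:FE} corresponds to $q_+(v)=r(Bv+1)$ and $q_-(v)=r(Bv+1)v$, with $r>0$ and $B\ge0$. Here $q_+>0$, so Theorems~\ref{thm:profile} and~\ref{thm:tracer} give exponential convergence. Also $g(v)=r(Bv+1)(1-\mu-v)$ is monostable, with $\Ueq=1-\mu$.

\begin{corollary}\label{cor:FE}
Take these rates and any fitness sequence satisfying Assumption~\ref{ass:fit}. Suppose that Assumption~\ref{ass:dom} holds and that $f$ vanishes on a right half-line. Then $c^*$ is given by~\eqref{eq:FEspeed}, and there is $x_1\in\R$ such that
\[
\lim_{t\to\infty}\sup_{x\ge0}\Big\|u(t,x)-\Phi\Big(x-c^*t+\frac{\kappa m}{c^*}\log t-x_1\Big)\bar\alpha\Big\|=0,\qquad
\kappa=\begin{cases}3/2&\text{if }B(1-\mu)<2,\\1/2&\text{if }B(1-\mu)=2,\\0&\text{if }B(1-\mu)>2.\end{cases}
\]
\end{corollary}

\begin{proof}
Put $b=B(1-\mu)$. Multiply $t$ by $r(1-\mu)$, multiply $x$ by $\sqrt{2r(1-\mu)/m}$, and divide $v$ by $1-\mu$. Then~\eqref{eq:scalar} becomes $\partial_tv=\Delta v+v(1-v)(1+bv)$. Its minimal speed is $2$ for $b\le2$ and $(b+2)/\sqrt{2b}$ for $b>2$, by~\cite{HR}.

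Up to a constant and an error $o(1)$, the front of the solution started from a step function is at $2t-\frac32\log t$ if $b<2$, and at $2t-\frac12\log t$ if $b=2$. This is the main theorem of~\cite{AHR}, with $A(u)=u^2$ and $\chi=b/2$ in the notation used there. If $b>2$, it is at $(b+2)t/\sqrt{2b}$ to the same precision~\cite{Rothe}. Undo the scaling and apply Theorem~\ref{thm:wave}.
\end{proof}

The example of a strong Allee effect in~\cite[Section~3]{MOP} is $q_+(v)=(B+1)v$ and $q_-(v)=v^2+B$, with $B\in(0,1/2)$. The birth rate, and with it selection, vanishes at zero density. However $q_->0$, so under Assumption~\ref{ass:dom} the descendants of the initial mutants die out exponentially fast, by Theorem~\ref{thm:tracer}. This proves the conjecture made there.

Put $\rho=(1-\mu)(1+B)$, so that $g(v)=-v^2+\rho v-B$. This is bistable exactly when $2\rho^2>9B$. In that case $\Ueq$ and $\Uth$ are $\frac12(\rho\pm\sqrt{\rho^2-4B})$, and substitution in~\eqref{eq:scalar} shows that
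\[
\Phi(x)=\frac{\Ueq}{1+e^{\Ueq x/\sqrt m}},\qquad c^*=\frac{\sqrt m}{4}\Big(3\sqrt{\rho^2-4B}-\rho\Big).
\]
Since $X(t)-c^*t$ converges~\cite{FM}, in Theorem~\ref{thm:wave} the solution converges to a fixed translate of $\Phi(x-c^*t)\bar\alpha$.

\section{Overview of the proofs}\label{sec:overview}

Once $U$ is regarded as given, the system~\eqref{eq:system} is linear. Both $u^*$ and $u-u_0\alpha$ solve this linear system and have no wild-type coordinate. Such solutions grow at rate at most $h=(1-\mu)\sigma q_+-q_-$, for any $\sigma>s_1$. Comparing $h$ with $g$, as in~\cite{MOP}, gives nothing where $q_+$ vanishes. We compare $h$ with $pg$ instead, using
\begin{equation}\label{eq:key}
pg-h=(1-\mu)(p-\sigma)q_++(1-p)q_-.
\end{equation}
For $\sigma<p<1$, this is positive wherever there are births \emph{or} deaths. Jensen's inequality then bounds the mutants by $u_0^p$ times a decaying factor. The power $p<1$ also absorbs any finite head start of the mutants, through the Gaussian case of Wang's Harnack inequality~\cite{Wang}.

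It follows that $V=\|\alpha\|u_0$ solves~\eqref{eq:scalar} with an exponentially small error in the growth rate. We trap $V$ between modifications of $H$, built in the manner of Fife and McLeod~\cite{FM}. We then show that the best asymptotic lower bound on $V$ by a shifted wave is attained, since otherwise it could be improved. This resembles the squeezing method of Chen~\cite{Chen}. The difficulty is that, for a pulled front, an improvement near the front is useless unless it extends to the whole leading edge. We extend it using a version of the steepness argument of~\cite{KPP} that survives the perturbation. That version is proved by doubling the space variable, in the spirit of Karlin and McGregor~\cite{KM}.

\section{Linear equations in $\ell_1$}\label{sec:linear}

Let $u$ solve~\eqref{eq:system}, and consider the linear equation
\begin{equation}\label{eq:lin}
\partial_tw=\frac m2\Delta w+\big(q_+(U)A-q_-(U)\big)w,\qquad t>T.
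\end{equation}
By a solution we mean an $\ell_1$-valued mild solution that is bounded on bounded time intervals. The functions $u$, $u^*$ and $u_0\alpha$ are solutions, the last because $A\alpha=(1-\mu)\alpha$. Given $t$ and a polynomial $q$, we write
\[
I_q(\tau)=\int_0^\tau q\big(U(t-\tau',W(\tau'))\big)\,d\tau',\qquad I_\pm=I_{q_\pm}.
\]

\begin{lemma}[Feynman--Kac formula]\label{lem:FK}
Let $T\ge0$, and let $w(T,\cdot):\R\to\ell_1$ be bounded and measurable. Then~\eqref{eq:lin} has a unique solution, and
\begin{equation}\label{eq:FK}
w(t,x)=\E_x\Big[e^{-I_-(t-T)}e^{I_+(t-T)A}\,w(T,W(t-T))\Big].
\end{equation}
In particular,
\begin{equation}\label{eq:FK0}
u_0(t,x)=\E_x\Big[e^{I_g(t-T)}u_0(T,W(t-T))\Big].
\end{equation}
\end{lemma}

\begin{proof}
The operators $\mathcal L(\tau)=\big(q_+(U)A-q_-(U)\big)(t-\tau,W(\tau))$ are uniformly bounded and commute with each other. Hence
\[
\exp\Big(\int_0^{t-T}\mathcal L\Big)=\mathrm{Id}+\int_0^{t-T}\mathcal L(\tau)\exp\Big(\int_\tau^{t-T}\mathcal L\Big)\,d\tau.
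\]
Apply both sides to $w(T,W(t-T))$, take expectations and use the Markov property at time $\tau$. This shows that the right-hand side of~\eqref{eq:FK} satisfies Duhamel's formula for~\eqref{eq:lin}. Uniqueness follows from Gr\"onwall's inequality. Finally, \eqref{eq:FK0} holds because $(e^{\tau A}z)_0=e^{(1-\mu)\tau}z_0$.
\end{proof}

Since $A$ preserves $\ell_1^+$, the lemma gives $0\le u^*\le u$. It also gives $u_0(t,x)>0$ for $t>0$.

\begin{lemma}\label{lem:gap}
For every $\sigma>s_1$ there is $C_\sigma$ such that $\|e^{\tau A}z\|\le C_\sigma e^{(1-\mu)\sigma\tau}\|z\|$ for all $\tau\ge0$ and all $z\in\ell_1$ with $z_0=0$.
\end{lemma}

\begin{proof}
Choose $N\ge1$ with $s_N\le(1-\mu)\sigma$, and $a\ge1$ with $\mu/a\le(1-\mu)(\sigma-s_1)$. Put $\rho_k=a^{(N-k)^+}$ and $\|z\|_\rho=\sum_k\rho_k|z_k|$, so that $\|z\|\le\|z\|_\rho\le a^N\|z\|$. We have
\[
\|A\ee_k\|_\rho/\|\ee_k\|_\rho=s_k\big(1-\mu+\mu\rho_{k+1}/\rho_k\big).
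\]
This is at most $(1-\mu)s_1+\mu/a$ if $1\le k<N$, and equals $s_k$ if $k\ge N$. So on the invariant subspace $\{z_0=0\}$, the operator norm of $A$ with respect to $\|\cdot\|_\rho$ is at most $(1-\mu)\sigma$.
\end{proof}

The next two lemmas give sufficient conditions for the hypotheses of our theorems.

\begin{lemma}\label{lem:harnack}
Suppose that $\|f(x)\|\le K'\int_{x-L}^{x+L}f_0(y)\,dy$ for some $K',L$ and all $x$. Then~\eqref{eq:dom} holds with $t_0=1$ for every $p\in(0,1)$. This applies in cases (a) and (b) after Assumption~\ref{ass:dom}.
\end{lemma}

\begin{proof}
By Fubini's theorem, $P_1\|f\|(x)\le K'\int_{-L}^LP_1f_0(x+z)\,dz$. By H\"older's inequality and $f_0\le M$,
\[
P_1f_0(x+z)=\E_0\Big[f_0(x+W(1))\,e^{zW(1)/m-z^2/(2m)}\Big]\le M^{1-p}\big(P_1f_0(x)\big)^p\exp\Big(\frac{pz^2}{2m(1-p)}\Big).
\]
This proves~\eqref{eq:dom}. In cases (a) and (b), if $L$ is large then $\int_{x-L}^{x+L}f_0$ is bounded away from zero on the support of $f$.
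\end{proof}

\begin{lemma}\label{lem:establish}
Suppose that $(1-\mu)(1-s_k)f_k\le\mu s_{k-1}f_{k-1}$ for all $k\ge1$, as is the case if $f=f_0\ee_0$ or $f=f_0\alpha$. Then $U$ is a supersolution of~\eqref{eq:scalar}. In particular, if $g$ is bistable, $\theta>\Uth$ and $\|f\|\ge\theta$ on a long enough interval, then the population becomes established.
\end{lemma}

\begin{proof}
The hypothesis says that $Af-(1-\mu)f\ge0$. The operator $e^{\tau A}$ commutes with $A$ and preserves $\ell_1^+$, so~\eqref{eq:FK} gives $Au-(1-\mu)u\ge0$. Summing~\eqref{eq:system} over $k$ yields $\partial_tU\ge\frac m2\Delta U+Ug(U)$. The last claim follows from Proposition~\ref{prop:classical}(iii).
\end{proof}

\section{Asymptotic behaviour of the system of PDEs}\label{sec:asymp}

\subsection{Convergence of the mutational profile}

The following estimate underlies all three theorems.

\begin{proposition}\label{prop:decay}
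Let $p\in(s_1,1]$ and $T>0$. Let $w$ solve~\eqref{eq:lin}, with $w_0(T,\cdot)\equiv0$ and $\|w(T,\cdot)\|\le K_1u_0(T,\cdot)^p$.
\begin{enumerate}[(i)]
\item For every $\gamma<\gamma_p$ there is $C$, independent of $T$, $K_1$ and $w$, such that
\[
\|w(t,x)\|\le CK_1e^{-\gamma(t-T)}u_0(t,x)^p\quad\text{for all }t\ge T,\ x\in\R.
\]
\item If $q_+$ and $q_-$ have no common zero in $(0,M]$, then $\sup_x\|w(t,x)\|\to0$ as $t\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\sigma\in(s_1,p)$ and put $h=(1-\mu)\sigma q_+-q_-$. By Lemmas~\ref{lem:FK} and~\ref{lem:gap}, $\|w\|\le C_\sigma Z$, where
\[
Z(t,x)=\E_x\Big[e^{I_h(t-T)}\|w(T,W(t-T))\|\Big].
\]
Let $\gamma'=\min_{[0,M]}(pg-h)$, which is non-negative by~\eqref{eq:key}. By Jensen's inequality and~\eqref{eq:FK0},
\begin{equation}\label{eq:Z}
Z(t,x)\le K_1e^{-\gamma'(t-T)}\E_x\Big[\Big(e^{I_g(t-T)}u_0(T,W(t-T))\Big)^p\Big]\le K_1e^{-\gamma'(t-T)}u_0(t,x)^p.
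\end{equation}
Since $\gamma'\to\gamma_p$ as $\sigma\downarrow s_1$, this proves~(i).

For~(ii), fix $p'\in(\sigma,p)$ and $\delta\in(0,M)$. By~\eqref{eq:key} with $p'$ in place of $p$, we have $\gamma(\delta):=\min_{[\delta,M]}(p'g-h)>0$. Define the stopping time
\[
\zeta=(t-T)\wedge\inf\{\tau\ge0:u_0(t-\tau,W(\tau))\le\delta\},
\]
and let $Y=u_0(t-\zeta,W(\zeta))$. Before time $\zeta$ we have $U\ge u_0>\delta$ along the path, so $I_h(\zeta)\le p'I_g(\zeta)-\gamma(\delta)\zeta$. By the strong Markov property and~\eqref{eq:Z},
\[
Z(t,x)=\E_x\big[e^{I_h(\zeta)}Z(t-\zeta,W(\zeta))\big]\le K_1\E_x\Big[\big(e^{I_g(\zeta)}Y\big)^{p'}\,Y^{p-p'}e^{-\gamma(\delta)\zeta}\Big].
\]
Either $Y\le\delta$ or $\zeta=t-T$. Also $\E_x[e^{I_g(\zeta)}Y]=u_0(t,x)\le M$, again by the strong Markov property. Jensen's inequality now gives
\[
Z(t,x)\le K_1M^{p'}\Big(\delta^{p-p'}+M^{p-p'}e^{-\gamma(\delta)(t-T)}\Big).
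\]
Let $t\to\infty$ and then $\delta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
By Lemma~\ref{lem:FK}, $U(t_0,\cdot)\le e^{Ct_0}P_{t_0}\|f\|$ and $u_0(t_0,\cdot)\ge e^{-Ct_0}P_{t_0}f_0$. So Assumption~\ref{ass:dom} gives
\begin{equation}\label{eq:t0}
U(t_0,\cdot)\le Cu_0(t_0,\cdot)^p.
\end{equation}
The function $w=u-u_0\alpha$ solves~\eqref{eq:lin}, has $w_0\equiv0$, and satisfies $\|w\|\le U+\|\alpha\|M^{1-p}u_0^p$. Parts (i) and (ii) therefore follow from Proposition~\ref{prop:decay} with $T=t_0$.

For~(iii), let $z_0=0$ and $z_k=\hat\pi_k+\alpha_k$ for $k\ge1$, so that $|w_k(0,\cdot)|\le z_kf_0$. Since $I_+(t)\ge\Qmin t$, formulas~\eqref{eq:FK} and~\eqref{eq:FK0} with $T=0$ give
\[
|w_k(t,x)|\le u_0(t,x)\sup_{\tau\ge\Qmin t}e^{-(1-\mu)\tau}(e^{\tau A}z)_k.
\]
Each coordinate of $e^{\tau A}z$ is non-decreasing in $\tau$. So by Lemma~\ref{lem:gap}, for any $\sigma\in(s_1,1)$, the sum over $k$ of these suprema is at most
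\[
\sum_{n\ge\lfloor\Qmin t\rfloor}e^{-(1-\mu)n}\|e^{(n+1)A}z\|\le Ce^{-(1-\mu)(1-\sigma)\Qmin t}.\qedhere
\]
\end{proof}

\subsection{A perturbed scalar equation}

In this subsection $g$ is monostable or bistable, and $\Phi$, $H$ and $X$ are as in Proposition~\ref{prop:classical}. Fix $t_1>0$, and let $\psi$ be a continuous function on $[t_1,\infty)\times\R$ with $|\psi(t,x)|\le C_0e^{-\gamma t}$ for some $C_0,\gamma>0$. Write
\[
\mathcal N[Y]=\partial_tY-\frac m2\Delta Y-Y\big(g(Y)+\psi\big).
\]
The comparison principle holds for bounded sub- and supersolutions of $\mathcal N[Y]=0$. As $g<0$ on $(\Ueq,\infty)$, comparison with the ODE $v'=v(g(v)+C_0e^{-\gamma t})$ shows that every bounded non-negative solution $V$ satisfies
\begin{equation}\label{eq:sup}
\limsup_{t\to\infty}\ \sup_xV(t,x)\le\Ueq.
\end{equation}
Our aim is the following result.

\begin{proposition}\label{prop:perturbed}
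Let $V\in C^{1,2}([t_1,\infty)\times\R)$ be a positive solution of $\mathcal N[V]=0$, with $V$ and $\partial_xV$ bounded. Suppose that for every $t\ge t_1$ we have $V(t,x)=\Ueq$ for $x\le0$, and $\limsup_{x\to+\infty}x^{-2}\log V(t,x)<0$. Then there is $x_\infty\in\R$ such that
\[
\lim_{t\to\infty}\ \sup_x|V(t,x)-\Phi(x-X(t)-x_\infty)|=0.
\]
\end{proposition}

We begin with the lemma that controls crossings.

\begin{lemma}\label{lem:cross}
Let $\xi\in\R$, and let $Y_1,Y_2\in C^{1,2}((T,\infty)\times\R)$ be bounded, with $Y_1+Y_2\le0$. Suppose that $\partial_tY_i\le\frac m2\Delta Y_i+CY_i$ wherever $Y_i>0$. Suppose also that, as $t\downarrow T$, we have $Y_1^+(t,x)\to0$ for each $x<\xi$ and $Y_2^+(t,y)\to0$ for each $y>\xi$. Then, for $t>T$ and $x\le y$,
\[
Y_1(t,x)>0\quad\text{implies}\quad Y_2(t,y)\le0.
\]
\end{lemma}

\begin{proof}
For $t>T$ and $x\le y$, put $\Pi(t,x,y)=e^{-2Ct}Y_1^+(t,x)Y_2^+(t,y)$. This function is continuous, is bounded on bounded time intervals, and vanishes when $x=y$. Wherever it is positive, it satisfies $\partial_t\Pi\le\frac m2(\partial_x^2+\partial_y^2)\Pi$.

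Let $T<\tau<t$, and extend $\Pi(\tau,\cdot,\cdot)$ by zero to $\R^2$. By the maximum principle in the half-plane, $\Pi(t,\cdot,\cdot)$ is at most the planar heat semigroup, run for time $t-\tau$, applied to this extension. Any pair $x<y$ has $x<\xi$ or $y>\xi$, so $\Pi(\tau,x,y)\to0$ as $\tau\downarrow T$. Dominated convergence gives $\Pi\equiv0$.
\end{proof}

We record two properties of $H$. First, for each $\delta\in(0,\Ueq)$ there is $\kappa_\delta>0$ such that, for all $t>0$,
\begin{equation}\label{eq:steep}
-\partial_xH\ge\kappa_\delta H\quad\text{wherever }H\le\Ueq-\delta.
\end{equation}
To see this, apply Lemma~\ref{lem:cross} with $T=\xi=0$ and $Y_1=-Y_2=\Phi(x-c^*t-z)-H$, for any $z\in\R$. It shows that $\partial_xY_1\ge0$ at every zero of $Y_1$. Hence $\partial_xH\le\Phi'(\Phi^{-1}(H))$, and~\eqref{eq:steep} follows from Proposition~\ref{prop:classical}(i).

Second, for fixed $\tau\ge0$, Proposition~\ref{prop:classical}(ii) and Gr\"onwall's inequality give
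\[
\sup_x|H(t+\tau,x)-\Phi(x-X(t)-c^*\tau)|\to0\quad\text{as }t\to\infty.
\]
Evaluating at $x=X(t+\tau)$, we get $X(t+\tau)-X(t)\to c^*\tau$. Consequently, for every fixed $S\in\R$,
\begin{equation}\label{eq:delay}
H(t-S,x)=\Phi(x-X(t)+c^*S)+o(1)\quad\text{as }t\to\infty,\text{ uniformly in }x.
\end{equation}

\begin{lemma}\label{lem:barrier}
There are $\eps_0\in(0,1/4]$ and $\omega,\Lambda>0$ with the following property. Let $\eps\in(0,\eps_0]$, let $T\ge t_1$ satisfy
\begin{equation}\label{eq:Tlarge}
C_0e^{-\gamma T}\le\omega\eps,
\end{equation}
and let $S\le T$ and $\xi\in\R$. For $t\ge T$, put $\beta(t)=\eps e^{-\omega(t-T)}$ and
\[
H_\pm(t,x)=\big(1\pm\beta(t)\big)\,H\Big(t-S,\ x-\xi\mp\Lambda\big(\eps-\beta(t)\big)\Big).
\]
Then $\mathcal N[H_-]\le0\le\mathcal N[H_+]$ for $t>T$. Moreover, as $t\to\infty$, uniformly in $x$,
\begin{equation}\label{eq:barrierlimit}
H_\pm(t,x)=\Phi\big(x-X(t)+c^*S-\xi\mp\Lambda\eps\big)+o(1).
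\end{equation}
\end{lemma}

\begin{proof}
Choose $\delta\in(0,\Ueq/4]$ and $b>0$ with $g'\le-b$ on $[\Ueq-2\delta,\Ueq+2\delta]$. Set $\eps_0=\delta/\Ueq$ and $\omega=\min(\gamma,b\Ueq/6)$. Then~\eqref{eq:Tlarge} gives $|\psi|\le\omega\beta$ for $t\ge T$. With $H$ and $\partial_xH$ evaluated at the shifted point,
\begin{align*}
\pm\frac{\mathcal N[H_\pm]}{H_\pm}&=-\frac{\omega\beta}{1\pm\beta}\mp\psi+\Lambda\omega\beta\frac{|\partial_xH|}{H}\pm\Big(g(H)-g\big((1\pm\beta)H\big)\Big)\\
&\ge-3\omega\beta+\Lambda\omega\beta\frac{|\partial_xH|}{H}\pm\Big(g(H)-g\big((1\pm\beta)H\big)\Big).
\end{align*}
Where $H\ge\Ueq-\delta$, the last term is at least $b\beta\Ueq/2\ge3\omega\beta$. Elsewhere it is at least $-\beta\Ueq\max_{[0,2\Ueq]}|g'|$. By~\eqref{eq:steep}, it therefore suffices to choose $\Lambda$ with
\[
\Lambda\omega\kappa_\delta\ge3\omega+\Ueq\max_{[0,2\Ueq]}|g'|.
\]
Finally, \eqref{eq:barrierlimit} follows from~\eqref{eq:delay}.
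\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:perturbed}]
All terms $o(1)$ below are uniform in $x$.

\medskip\noindent\emph{Step 1: trapping.}
Take $\eps=\eps_0$. By~\eqref{eq:sup}, we can choose $T$ satisfying~\eqref{eq:Tlarge} and $V(T,\cdot)\le(1+\eps/2)\Ueq$. With $S=T$ and $\xi=0$ we have $H_-(T,\cdot)\le V(T,\cdot)$, and hence $H_-\le V$ for $t\ge T$.

For an upper bound, note that $H(\tau,x)\ge\Ueq e^{-C\tau}\PP_0(W(\tau)\ge x)$. By the assumption on the tail of $V$, there are therefore $\tau>0$ and $x_1$ such that $V(T,x)\le H(\tau,x)$ for $x\ge x_1$. Take $S=T-\tau$, and take $\xi\ge0$ so large that $(1+\eps)H(\tau,x_1-\xi)\ge(1+\eps/2)\Ueq$. Then $V\le H_+$ at time $T$, and hence for all $t\ge T$.

By~\eqref{eq:barrierlimit}, there are $z_-,z_+\in\R$ such that
\begin{equation}\label{eq:trap}
\Phi(x-X(t)-z_-)-o(1)\le V(t,x)\le\Phi(x-X(t)-z_+)+o(1).
\end{equation}
Let $\Xi$ be the set of $z\in\R$ such that $V(t,x)\ge\Phi(x-X(t)-z)-o(1)$ as $t\to\infty$. By~\eqref{eq:trap}, it is non-empty and bounded above. It is closed because $\Phi$ is uniformly continuous. Put $x_\infty=\max\Xi$.

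Suppose, for a contradiction, that the conclusion fails for this $x_\infty$. Then there are $\eta_0>0$, $\tau_n\to\infty$ and $x_n\in\R$ with
\[
V(\tau_n,x_n)\ge\Phi(x_n-X(\tau_n)-x_\infty)+\eta_0.
\]
By the upper bound in~\eqref{eq:trap}, the sequence $x_n-X(\tau_n)$ is bounded.

\medskip\noindent\emph{Step 2: a gain at one point behind the front.}
Fix $L>0$ such that
\begin{equation}\label{eq:L}
\sup_{y\le-L}|\Phi'(y)|\le\frac{\Ueq}{16\Lambda}.
\end{equation}
The function $Z_n(t,x)=V(t,x)-\Phi(x-X(\tau_n)-x_\infty-c^*(t-\tau_n))$ solves
\[
\partial_tZ_n=\frac m2\Delta Z_n+b_nZ_n+V\psi,
\]
where the coefficients $b_n$ are bounded uniformly in $n$. At time $\tau_n$ we have $Z_n\ge-o(1)$, because $x_\infty\in\Xi$. We also have $Z_n\ge\eta_0/2$ on an interval of fixed length around $x_n$, because $\partial_xV$ is bounded. The Feynman--Kac formula gives
\[
Z_n(\tau_n+1,\cdot)\ge e^{-C}P_1\big[Z_n^+(\tau_n,\cdot)\big]-o(1).
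\]
Put $T_n=\tau_n+1$, and recall that $X(T_n)-X(\tau_n)\to c^*$. The point $X(T_n)+x_\infty-L$ stays at bounded distance from $x_n$, so $Z_n(T_n,\cdot)$ is bounded away from zero there for large $n$. Hence there is $\eta>0$ such that, for all large $n$,
\begin{equation}\label{eq:gain}
V\big(T_n,X(T_n)+x_\infty-L\big)\ge\Phi(-L-2\eta).
\end{equation}
By decreasing $\eta$, we may assume that $\eps:=\eta/(4\Lambda)\le\eps_0$.

\medskip\noindent\emph{Step 3: the gain extends to the whole leading edge.}
For this $\eps$, fix $T$ satisfying~\eqref{eq:Tlarge} and $V(T,\cdot)\le(1+\eps)\Ueq$. Let $H_\pm$ be given by Lemma~\ref{lem:barrier} with $S=T$ and $\xi=x_\infty+c^*T+\eta$. Then $H_\pm(T,x)=(1\pm\eps)\Ueq\mathbf 1_{\{x\le\xi\}}$ and $H_-\le H_+$. So Lemma~\ref{lem:cross} applies to $Y_1=V-H_+$ and $Y_2=H_--V$.

Write $y=x-X(T_n)-x_\infty$. By~\eqref{eq:barrierlimit}, $H_+(T_n,x)=\Phi(y-5\eta/4)+o(1)$. So for large $n$, \eqref{eq:gain} shows that $Y_1(T_n,x)>0$ when $y=-L$. By Lemma~\ref{lem:cross}, $V(T_n,x)\ge H_-(T_n,x)$ whenever $y\ge-L$. Since $H$ is decreasing in $x$, this implies
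\begin{equation}\label{eq:restart}
V(T_n,x)\ge(1-\eps)H\big(T_n-T,\ x-\xi+\Lambda\eps\big)
\end{equation}
for $y\ge-L$.

\medskip\noindent\emph{Step 4: conclusion.}
Now let $y\le-L$, so that $\Phi(y)\ge\Ueq/2$. By~\eqref{eq:delay} and~\eqref{eq:L}, the right-hand side of~\eqref{eq:restart} is
\[
(1-\eps)\Phi(y-3\eta/4)+o(1)\le\Phi(y)-\frac{\eps\Ueq}{2}+\frac{\eta\Ueq}{16\Lambda}+o(1)=\Phi(y)-\frac{\eps\Ueq}4+o(1).
\]
The left-hand side is at least $\Phi(y)-o(1)$, because $x_\infty\in\Xi$. So we can fix $n$, with $T_n>T$, such that~\eqref{eq:restart} holds for all $x\in\R$.

The right-hand side of~\eqref{eq:restart} is the initial value of the subsolution in Lemma~\ref{lem:barrier} with parameters $(T,T_n,\xi-\Lambda\eps)$ in place of $(S,T,\xi)$. By comparison and~\eqref{eq:barrierlimit}, as $t\to\infty$,
\[
V(t,x)\ge\Phi\big(x-X(t)+c^*T-\xi+2\Lambda\eps\big)-o(1)=\Phi\big(x-X(t)-x_\infty-\eta/2\big)-o(1).
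\]
Thus $x_\infty+\eta/2\in\Xi$, which contradicts the definition of $x_\infty$.
\end{proof}

\subsection{Convergence to a travelling wave}

Throughout this subsection we work under the hypotheses of Theorem~\ref{thm:wave}. The polynomials $q_+$ and $q_-$ then have no common zero in $[0,\infty)$. Indeed, $g(0)\neq0$. At a common positive zero, both $q_+'$ and $q_-'$ would vanish by non-negativity, and $g$ would have a multiple zero.

After decreasing $p$ if necessary, we thus have $\gamma_p>0$. Put $V=\|\alpha\|u_0$, which is bounded and is positive for $t>0$. By Theorem~\ref{thm:profile}(i), there is $\gamma>0$ such that
\begin{equation}\label{eq:UV}
|U-V|\le\|u-V\bar\alpha\|\le Ce^{-\gamma t}\quad\text{for }t\ge t_0.
\end{equation}
The equation for $u_0$ now reads $\mathcal N[V]=0$, with $\psi=g(U)-g(V)=O(e^{-\gamma t})$. Duhamel's formula over time intervals of length one shows that $\partial_xV$ is bounded for $t\ge t_0+1$.

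\begin{lemma}\label{lem:bulk}
There is $\gamma'>0$ such that $|V(t,x)-\Ueq|+|\partial_xV(t,x)|\le Ce^{-\gamma't}$ for all $x\in[0,1]$ and all large $t$.
\end{lemma}

\begin{proof}
Choose $\delta,b>0$ such that $(vg(v))'\le-b$ for $|v-\Ueq|\le\delta$. For small $\eps>0$, the polynomial $g-\eps$ is of the same type as $g$ in Definition~\ref{def:types}, and its positive zeros are close to those of $g$. Fix $\eps$ so small that the largest zero exceeds $\Ueq-\delta$. In the bistable case, require also that the smaller zero is less than $\theta':=(\Uth+\theta)/2$, where $\theta$ comes from the definition of becoming established.

For large times, $V$ is a positive supersolution of~\eqref{eq:scalar} with $g-\eps$ in place of $g$. In the bistable case, \eqref{eq:UV} shows that $V\ge\theta'$ on arbitrarily long intervals at arbitrarily large times. By Proposition~\ref{prop:classical}(iii) and~\eqref{eq:sup}, there is $c>0$ such that $|V-\Ueq|\le\delta$ for $|x|\le ct$ and all large $t$.

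The function $Z=V-\Ueq$ solves $\partial_tZ=\frac m2\Delta Z+aZ+V\psi$, where the coefficient $a$ is bounded, and $a\le-b$ for $|x|\le ct$ and $t$ large. For $|x|\le ct/4$, apply the Feynman--Kac formula up to the minimum of $t/2$ and the exit time of $W$ from $[-ct/2,ct/2]$. This gives
\[
|Z(t,x)|\le Ce^{-bt/2}+C\,\PP_0\Big(\sup_{\tau\le t/2}|W(\tau)|\ge ct/4\Big)+Ce^{-\gamma t/2},
\]
which is exponentially small in $t$.

For the gradient, differentiate Duhamel's formula for $Z$ over $[t-1,t]$ at $x\in[0,1]$. The derivative of the heat kernel at time $\tau\le1$ has $L^1$ norm $O(\tau^{-1/2})$. The part of this norm outside $[-ct/8,ct/8]$ is $O(\tau^{-1/2}e^{-t})$. Hence $\partial_xZ(t,x)$ is exponentially small too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wave}]
Let $\chi:\R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Put $\widetilde V=\Ueq+\chi(V-\Ueq)$. Then
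\[
\partial_t\widetilde V-\frac m2\Delta\widetilde V=\chi V\big(g(V)+\psi\big)-m\chi'\partial_xV-\frac m2\chi''(V-\Ueq).
\]
For $x\in[0,1]$ and large $t$, Lemma~\ref{lem:bulk} shows that the right-hand side and $g(\widetilde V)$ are exponentially small, and that $\widetilde V\ge\Ueq/2$. Outside $[0,1]$, $\widetilde V$ equals $\Ueq$ or $V$. So for large $t$, $\widetilde V$ solves an equation of the form $\mathcal N[\widetilde V]=0$, with a new continuous perturbation $\psi$ that is again exponentially small in $t$, uniformly in $x$.

If $f$ vanishes on $(R,\infty)$, then~\eqref{eq:FK0} gives $u_0(t,x)\le Me^{Ct}\PP_x(W(t)\le R)$. So $\widetilde V(t,\cdot)$ has a Gaussian tail, and Proposition~\ref{prop:perturbed} applies to $\widetilde V$. Finally, for $x\ge0$,
\[
\big\|u-\Phi(x-X(t)-x_\infty)\bar\alpha\big\|\le\|u-V\bar\alpha\|+|V-\widetilde V|+\big|\widetilde V-\Phi(x-X(t)-x_\infty)\big|.
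\]
The three terms tend to zero uniformly, by~\eqref{eq:UV}, Lemma~\ref{lem:bulk} and Proposition~\ref{prop:perturbed} respectively.
\end{proof}

\subsection{Tracer dynamics}

\begin{proof}[Proof of Theorem~\ref{thm:tracer}]
By Lemma~\ref{lem:FK}, $u_0^*\equiv0$ and $0\le u^*\le u$. So~\eqref{eq:t0} gives $\|u^*(t_0,\cdot)\|\le Cu_0(t_0,\cdot)^p$, and the first two claims follow from Proposition~\ref{prop:decay} with $w=u^*$ and $T=t_0$. If also $q_+(0)+q_-(0)>0$, we may decrease $p$ so that $p\in(s_1,1)$, and then $\gamma_p>0$.
\end{proof}

\begin{remark}
Suppose that $0<\gamma<\gamma_p$. By Theorem~\ref{thm:profile}(i), $U(T,\cdot)\le Cu_0(T,\cdot)^p$ uniformly in $T\ge t_0$. If we label all mutants present at time $T$, then Proposition~\ref{prop:decay}(i) bounds the density of their descendants at time $t$ by $Ce^{-\gamma(t-T)}$, with $C$ independent of $T$. So mutations that arise during the expansion do not surf either.
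\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
In~(i) all reaction terms vanish, so $u\equiv f$ and $u^*\equiv f^*$.

For the other parts, write $\nu=1-\mu$. Define $\alpha'\in\ell_1^+$ by $\alpha'_0=0$ and
\[
\alpha'_k=\prod_{i=2}^k\frac{\mu s_{i-1}}{\nu(s_1-s_i)}\quad\text{for }k\ge1.
\]
Then $A\alpha'=\nu s_1\alpha'$. Since $\ee_0\le\alpha$ and $\ee_1\le\alpha'$, formula~\eqref{eq:FK} gives
\begin{equation}\label{eq:upper}
\|(u-u^*)(t,\cdot)\|\le Ce^{\nu t}P_t\phi,\qquad\|u^*(t,\cdot)\|\le Ce^{\nu s_1t}P_t(\phi^p).
\end{equation}
It also gives
\begin{equation}\label{eq:lower}
u_1^*(t,x)=\frac12e^{\nu s_1t}\,\E_x\Big[\phi(W(t))^p\,e^{-I_-(t)}\Big],\qquad I_-(t)=\int_0^tU(t-\tau,W(\tau))\,d\tau.
\end{equation}

(ii) Let $x_t=e^{\nu t}$. For $\tau\le t$ and $y\ge x_t/2$, Chebyshev's inequality gives
\[
P_\tau\phi(y)\le4/x_t+16mt/x_t^2\le C/x_t.
\]
By Jensen's inequality, $P_\tau(\phi^p)(y)\le Cx_t^{-s_1}$. So~\eqref{eq:upper} yields $U(t-\tau,y)\le Ce^{-\nu s_1\tau}$ for $\tau\le t$ and $y\ge x_t/2$.

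Under $\PP_{x_t}$, the event $\{\sup_{\tau\le t}|W(\tau)-x_t|\le x_t/2\}$ has probability tending to one. On this event, $I_-(t)\le C$ and $\phi(W(t))^p\ge(3x_t)^{-s_1}$. By~\eqref{eq:lower}, $\liminf_{t\to\infty}u_1^*(t,x_t)>0$.

(iii) Put $\ell=p\lambda$ and
\[
c_0=\frac{m\lambda}2+\frac\nu\lambda,\qquad c_1=\frac{m\ell}2+\frac{\nu s_1}{\ell}.
\]
Since $p<s_1$, for small $\lambda$ we have $c_1>c_0$ and $d:=(c_1-m\ell)/2>0$. The two upper bounds in the statement follow from~\eqref{eq:upper} and $\phi(x)\le e^{-\lambda x}$. Together they give $U(t,x)\le Ce^{-\ell(x-c_1t)}$ for $x\ge c_1t$.

Take $x=c_1t+1$, and tilt $\PP_x$ by the density $e^{-\ell(W(t)-x)-m\ell^2t/2}$. By Girsanov's theorem, under the new measure
\[
W(\tau)-c_1(t-\tau)=1+2d\tau+\widetilde W(\tau)\quad\text{for }\tau\le t,
\]
where $\widetilde W$ is a Brownian motion started at $0$ with variance $m$ per unit time. The event $\{\widetilde W(\tau)\ge-1-d\tau\text{ for all }\tau\le t\}$ has probability at least $1-e^{-2d/m}$ under this measure. On this event, $W(t)\ge0$ and $I_-(t)\le C/(\ell d)$. Since $\ell c_1=m\ell^2/2+\nu s_1$, formula~\eqref{eq:lower} gives
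\[
u_1^*(t,c_1t+1)\ge\tfrac12e^{-\ell}\,e^{-C/(\ell d)}\big(1-e^{-2d/m}\big)\quad\text{for all }t>0.\qedhere
\]
\end{proof}

\end{document}
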